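\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Electroweak vortices in the plane with prescribed masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Self-dual electroweak vortices, Liouville systems, Leray--Schauder degree.}
\subjclass[2020]{35J47, 35J61, 47H11, 81T13.}

\begin{document}

\begin{abstract}
We study the self-dual equations of Ambj\o rn and Olesen for electroweak vortices in the whole plane. They form an elliptic system with two exponential terms, and we ask which masses these terms can have for a given set of $N$ vortices. By computing a Leray--Schauder degree we obtain solutions for arbitrary vortex points in the whole range allowed in the radial case, apart from $N$ resonant values of the first mass. We also find solutions whose Higgs field tends to its vacuum value.
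\end{abstract}

\maketitle

\section{Introduction}

The condensation of $W$ bosons in a strong magnetic field was predicted by Ambj\o rn and Olesen \cite{AO1,AO2}. They also showed that, when the Higgs and $Z$ masses agree, the static two-dimensional equations of the electroweak theory have a self-dual reduction. The field $W$ then vanishes at some points $p_1,\dots,p_r$, the vortices, with multiplicities $n_1,\dots,n_r\in\N$. Let $\varphi$ be the Higgs field, $\varphi_0$ its vacuum value, $g$ the weak coupling constant and $\theta\in(0,\pi/2)$ the Weinberg angle. Put $e^u=4|W|^2/\varphi_0^2$ and $e^w=\varphi^2/\varphi_0^2$, and take $(g\varphi_0)^{-1}$ as the unit of length. The problem becomes (see \cite{SY1,Tar,Yang})
\begin{equation}\label{EW}
\left\{\begin{array}{l}
-\Delta u=e^u+e^w-4\pi\sum_{j=1}^r n_j\delta_{p_j},\\[0.15cm]
\phantom{-}\Delta w=\kappa(e^w-1)+\frac12e^u,
\end{array}\right.\qquad \kappa=\frac1{2\cos^2\theta}.
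\end{equation}
We write $N=\sum_jn_j$ and $P(x)=\prod_j|x-p_j|^{2n_j}$. By a solution we mean a pair $(u,w)$ such that $u-\log P$ and $w$ are smooth.

Doubly periodic solutions of \eqref{EW} have received much attention. Spruck and Yang \cite{SY1} found a necessary condition on the parameters and proved existence in part of that range. Their result was extended by Bartolucci and Tarantello \cite{BT}, Bartolucci and De Marchis \cite{BDM} and Chen and Lin \cite{CL}. As a result, the necessary condition is known to be sufficient outside a finite set of resonant values.

Much less is known in the whole plane, which is the case we consider. Here the natural parameters are the masses
\begin{equation}\label{masses}
m_1=\int_{\R^2}e^u,\qquad m_2=\int_{\R^2}e^w,
\end{equation}
whose sum is proportional to the total flux. A first family of planar solutions was obtained by Spruck and Yang \cite{SY2} with variational methods. A different family was constructed by Chae and Tarantello \cite{CT} by a perturbation argument, and its flux is close to a quantized value. To our knowledge these are the only existence results in $\R^2$. They leave open the question of which masses occur for a given set of vortices. Observe that a direct minimization is restricted to $m_1\le8\pi$ by the Moser--Trudinger inequality, no matter how large $N$ is.

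Let us describe the constraints. We call \emph{profile} a quadratic polynomial $Q$ with $\Delta Q=1$ and positive definite Hessian; the simplest one is $|x|^2/4$. We will see that every solution with finite masses satisfies
\begin{equation}\label{flux}
m_1+m_2>4\pi(N+1),
\end{equation}
and that, for some profile $Q$, as $|x|\to\infty$,
\begin{equation}\label{asymp}
\begin{aligned}
u&=\Big(2N-\frac{m_1+m_2}{2\pi}\Big)\log|x|+O(1),\\
w&=-\kappa Q+\frac{m_1+2\kappa m_2}{4\pi}\log|x|+O(1).
\end{aligned}
\end{equation}
Radial solutions obey the stronger condition
\begin{equation}\label{range}
m_1<8\pi(N+1)<m_1+2m_2 .
\end{equation}

Define integers $c_k$ by
$$
\prod_{j=1}^r(1+t+\dots+t^{n_j})=\sum_{k\in\mathbb Z}c_kt^k .
$$
Then $c_k=c_{N-k}$, and $c_k>0$ exactly for $0\le k\le N$. For simple vortices, $c_k=\binom Nk$. Our main result reads as follows, where $[\,\cdot\,]$ is the integer part.

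\begin{theorem}\label{main}
Fix any set of vortices and any profile $Q$. Let $m_1,m_2>0$ satisfy \eqref{flux}, and put
$$\mu=\frac{m_1}{8\pi},\qquad \nu=\frac{m_1+2m_2}{8\pi}.$$
If $\mu\notin\N$, $\nu\notin\{1,\dots,N+1\}$ and $c_{[\mu]}\ne c_{[\nu]}$, then \eqref{EW} has a solution satisfying \eqref{masses} and \eqref{asymp}. In particular, there is such a solution whenever \eqref{range} holds and $m_1\notin8\pi\N$.
\end{theorem}

In fact we prove that $c_{[\mu]}-c_{[\nu]}$ is the Leray--Schauder degree of the set of all these solutions. For the total flux we obtain a complete answer.

\begin{corollary}\label{cor}
For any set of vortices, \eqref{EW} has a solution with $\int_{\R^2}(e^u+e^w)=\Phi<\infty$ if and only if $\Phi>4\pi(N+1)$.
\end{corollary}

In the solutions above, as in those of \cite{SY2,CT}, the Higgs field vanishes at infinity. We can also treat the opposite situation, a localized condensate surrounded by the Higgs vacuum:
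\begin{equation}\label{vac}
w\to0,\qquad u=-Q+O(\log|x|)\qquad\text{as }|x|\to\infty .
\end{equation}
We are not aware of any previous existence result for solutions of this type.

\begin{theorem}\label{vacuum}
Fix any set of vortices and any profile $Q$. For every $m\in(0,8\pi(N+1))\setminus8\pi\N$, problem \eqref{EW}, \eqref{vac} has a solution with $\int_{\R^2}e^u=m$. Moreover, $w$ decays exponentially and
$$u=-Q+\Big(2N-\frac{m\sin^2\theta}{2\pi}\Big)\log|x|+O(1).$$
\end{theorem}

The case of superimposed vortices shows that these ranges are the natural ones.

\begin{theorem}\label{sharp}
Assume that $P=|x|^{2N}$ and $Q=|x|^2/4$.
\begin{enumerate}
\item[(i)] Problem \eqref{EW}, \eqref{vac} has a solution, radial or not, with $\int_{\R^2}e^u=m$ if and only if $0<m<8\pi(N+1)$.
\item[(ii)] Problem \eqref{EW} has a radial solution with finite masses $m_1,m_2>0$ if and only if \eqref{range} holds.
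\end{enumerate}
\end{theorem}

For general vortices we do not decide what happens at the resonant values $m_1,m\in\{8\pi,\dots,8\pi N\}$. Nor do we claim that solutions fail to exist when the degree vanishes.

Let us explain the approach. We normalize the exponential terms, so that the masses become parameters and the additive constants disappear. The two components then play very different roles. The density $e^w$ repels itself and cannot concentrate, whatever $e^u$ does. Hence it acts on $u$ as an external potential which is under uniform control. The density $e^u$ can concentrate, both at finite points and at infinity, but a Pohozaev identity determines the mass of each concentration point. Away from the resonant values we can then decouple the system, and deform it into a single mean field equation on the sphere, whose degree was computed by Chen and Lin \cite{CL}. Degree theory was used for the periodic problem in \cite{CL}, and for planar Chern--Simons vortices by Choe, Kim and Lin \cite{CKL}.

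Section \ref{s2} contains the fixed point formulation and the blow-up analysis. In Section \ref{s3} we compute the degree, first for the decoupled equation and then for the system, and we prove Theorems \ref{main} and \ref{vacuum}. Theorem \ref{sharp} is proved in Section \ref{s4}.

\section{Functional Setting}\label{s2}

\subsection{Notations}

Integrals with no indicated domain or measure are Lebesgue integrals over $\R^2$. The letters $c,C$ stand for positive constants whose value may vary. We write $\jp x=(1+|x|^2)^{1/2}$, and we endow $\Sp=\R^2\cup\{\infty\}$ with the round area measure and the chordal distance
$$
d\omega=\frac{dx}{\pi\jp x^4},\qquad d(x,y)=\frac{|x-y|}{\jp x\jp y}\le1 .
$$
Let $X=C(\Sp)$. For a positive measure $\lambda$ on $\Sp$ with finite mass $|\lambda|$ we set
$$
G\lambda(x)=\frac1{2\pi}\int_{\Sp}\log\frac1{d(x,y)}\,d\lambda(y).
$$
Then
\begin{equation}\label{G}
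G\lambda\ge0,\qquad \int_{\Sp}G\lambda\,d\omega=\frac{|\lambda|}{4\pi}.
\end{equation}
A function $0\le f\in L^1(\R^2)$ is identified with the measure $f\,dx$. Its logarithmic potential is
$$
\Gamma f=Gf-\frac{\int f}{2\pi}\log\jp x ,
$$
so that $-\Delta\Gamma f=f$ and $\nabla\Gamma f(x)=-\frac1{2\pi}\int\frac{x-y}{|x-y|^2}f(y)\,dy$.

Given $C,\delta>0$, the functions satisfying
\begin{equation}\label{decay}
0\le f\le C\jp x^{-2-\delta}
\end{equation}
have densities with respect to $\omega$ which are bounded in $L^p(\omega)$ for some $p>1$. Therefore $G$ maps this set of functions into a compact subset of $X$, and it is continuous on this set for the $L^1$ topology. All the maps to which we apply degree theory are compact for this reason.

\subsection{Fixed point formulation}

We first recall an argument of Brezis and Merle \cite{BM}, in the form that we need.

\begin{lemma}\label{BMlemma}
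Let $0\le f_n\le C\jp x^{-2-\delta}e^{Gf_n}$, and assume that $f_n\rightharpoonup\lambda$ as measures on $\Sp$. If $q\in\Sp$ and $\lambda(\{q\})=0$, then $Gf_n$ is uniformly bounded near $q$.
\end{lemma}

\begin{proof}
The density of $f_n$ with respect to $\omega$ is at most $He^{Gf_n}$, for a fixed $H\in L^p(\omega)$ with $p>1$. Choose $s<\infty$ with $1/p+1/s<1$, and a ball $D\ni q$ with $\lambda(\overline D)<2\pi/s$. For large $n$, Jensen's inequality gives
$$
\int_{\Sp}e^{sG(f_n\mathbf 1_D)}d\omega\le\sup_y\int_{\Sp}d(x,y)^{-1}d\omega(x)<\infty .
$$
On the other hand, $G(f_n\mathbf 1_{\Sp\setminus D})$ is bounded near $q$. By H\"older's inequality, the densities of $f_n$ are bounded in $L^{p_1}(\omega)$ near $q$ for some $p_1>1$, and the conclusion follows.
\end{proof}

Let $m\ge0$, and let $V\in C(\R^2)$ be a potential such that
$$h=P\,e^{-V}\jp x^{-m/2\pi}$$
satisfies a bound of the form \eqref{decay}. For $v\in X$ we define
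$$
\rho[m,V,v]=m\,\frac{he^v}{\int he^v}.
$$
If $m>0$, $\rho=\rho[m,V,v]$ and
\begin{equation}\label{scalar}
v=G\rho[m,V,v],
\end{equation}
then $\rho$ is a constant multiple of $Pe^{-V+\Gamma\rho}$. Hence $u=\log\rho$ solves
\begin{equation}\label{scalar2}
-\Delta u=e^u+\Delta V-4\pi\sum_jn_j\delta_{p_j},\qquad\int e^u=m .
\end{equation}
This is the first equation of \eqref{EW} if $\Delta V=e^w$.

\medskip\noindent\emph{The case of finite masses.} Fix a profile $Q$ and $m_1,m_2>0$ satisfying \eqref{flux}. Put $M=\frac12m_1+\kappa m_2$ and $k=e^{-\kappa Q}\jp x^{M/2\pi}$. For $(v,z)\in X^2$ we set
$$
\sigma[z]=m_2\frac{ke^{-z}}{\int ke^{-z}},\qquad V[z]=-\Gamma\sigma[z],\qquad\rho=\rho[m_1,V[z],v].
$$
By \eqref{flux}, the functions $\rho$ and $\sigma[z]$ satisfy \eqref{decay} uniformly on bounded subsets of $X^2$. So
$$
F_t(v,z)=\Big(G\rho,\ t\,G\big(\tfrac12\rho+\kappa\sigma[z]\big)\Big),\qquad t\in[0,1],
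$$
is a compact homotopy on $X^2$.

\begin{lemma}\label{equiv}
If $(v,z)$ is a fixed point of $F_1$, then $u=\log\rho$, $w=\log\sigma[z]$ solve \eqref{EW}, \eqref{masses} and \eqref{asymp}. Conversely, every solution of \eqref{EW} with finite masses satisfies \eqref{flux} and arises in this way for some profile $Q$.
\end{lemma}

\begin{proof}
At a fixed point we have, with $\sigma=\sigma[z]$ and up to additive constants,
\begin{equation}\label{rep}
u=\log P+\Gamma(\rho+\sigma),\qquad w=-\kappa Q-\Gamma(\tfrac12\rho+\kappa\sigma).
\end{equation}
This gives the first assertion, smoothness being a consequence of elliptic regularity.

Now let $(u,w)$ be a solution with $\rho=e^u$ and $\sigma=e^w$ integrable. The mean of $\log(1/d(\cdot,y))$ over the disk $B_1(x)$ is at most $C\log(2+|x|)$, uniformly in $y$, and for fixed $y$ it stays bounded as $|x|\to\infty$. By dominated convergence,
\begin{equation}\label{means}
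\int_{B_1(x)}Gf=o(\log|x|)\qquad\text{for every }0\le f\in L^1(\R^2).
\end{equation}
The functions
$$h_1=u-\log P-\Gamma(\rho+\sigma),\qquad h_2=w+\tfrac\kappa4|x|^2+\Gamma(\tfrac12\rho+\kappa\sigma)$$
are harmonic. We average them over $B_1(x)$, using \eqref{means} and the inequalities $u\le\rho$, $w\le\sigma$. This gives $h_1\le C\log(2+|x|)$ and $h_2\le C\jp x^2$. Thus $h_1$ is constant and $h_2$ is a polynomial of degree at most two. In other words, \eqref{rep} holds for a quadratic polynomial $Q$ with $\Delta Q=1$.

If the Hessian of $Q$ were not positive definite, $Q$ would be bounded above on a half-strip of width $2$. By \eqref{rep} and \eqref{means}, the means of $w$ over unit disks in this half-strip would tend to $+\infty$, contradicting $e^w\in L^1$. So $Q$ is a profile.

By \eqref{G} and \eqref{rep} we have $\rho\ge cP\jp x^{-(m_1+m_2)/2\pi}$, which proves \eqref{flux}. In the same way $\sigma\le Ck$, so $G\sigma\in X$ and $\rho\le C\jp x^{-2-\delta}e^{G\rho}$ for some $\delta>0$. Lemma \ref{BMlemma}, applied to a constant sequence, shows that $G\rho$ is bounded. Then $\rho$ satisfies \eqref{decay}, and $(G\rho,G(\frac12\rho+\kappa\sigma))\in X^2$ is a fixed point of $F_1$.
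\end{proof}

\noindent\emph{The case of the Higgs vacuum.} Here we solve the second equation of \eqref{EW} first.

\begin{lemma}\label{screen}
Let $A>0$, and let $f$ be continuous with $0\le f\le Ae^{-2|x|}$. The problem
$$\Delta w=\kappa(e^w-1)+\tfrac12f,\qquad w\to0\ \text{ at infinity},$$
has a unique solution. It satisfies $w\le0$ and $|w|+|\nabla w|\le Ce^{-a|x|}$, where $C,a>0$ depend only on $A$ and $\kappa$. The function $s[f]=1-e^w$ satisfies
$$0\le s[f]\le1,\qquad\int s[f]=\frac1{2\kappa}\int f,$$
and for fixed $A$ the map $f\mapsto s[f]$ is continuous in $L^1$.
\end{lemma}

\begin{proof}
Uniqueness follows from the maximum principle. Put $a=\min\{1,\sqrt\kappa,\kappa/A\}$ and
$$\phi=\frac\kappa{a^2}\log(1+e^{-a|x|}),\qquad q=\frac1{1+e^{a|x|}}.$$
The radial derivatives of $\phi$ are $\phi'=-\kappa q/a$ and $\phi''=\kappa q(1-q)$. Also $1-e^{-\phi}=1-(1-q)^{\kappa/a^2}\ge q$. Therefore
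$$
-\Delta\phi+\kappa(1-e^{-\phi})\ge\frac{\kappa q}{a|x|}\ge\frac\kappa{2a}e^{-2|x|}\ge\frac f2 .
$$
Since $\phi$ is Lipschitz, this holds weakly across the origin. So $-\phi$ is a subsolution and $0$ is a supersolution. We solve the problem on $B_R$ with zero boundary values and let $R\to\infty$. This gives a solution with $-\phi\le w\le0$, and interior estimates give the bound on $\nabla w$. The formula for $\int s[f]$ follows by integrating the equation. Continuity follows from these uniform estimates and from uniqueness.
\end{proof}

Fix a profile $Q$ and $m>0$. For $(v,z)\in X^2$ we set
$$
\widetilde V[z]=Q+z-\frac m{4\pi\kappa}\log\jp x,\qquad\rho=\rho[m,\widetilde V[z],v].
$$
On bounded subsets of $X^2$ we have $\rho\le Ae^{-2|x|}$ with a uniform $A$. By Lemma \ref{screen},
$$
\widetilde F_t(v,z)=\big(G\rho,\ t\,Gs[\rho]\big),\qquad t\in[0,1],
$$
is a compact homotopy. Consider a fixed point of $\widetilde F_1$, and let $w$ be given by Lemma \ref{screen} with $f=\rho$. Then $\widetilde V[z]=Q+\Gamma s[\rho]$, so that $\Delta\widetilde V[z]=e^w$. By \eqref{scalar2}, the pair $(\log\rho,w)$ solves \eqref{EW}. Since $1-\frac1{2\kappa}=\sin^2\theta$, it has all the properties stated in Theorem \ref{vacuum}.

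\subsection{Pohozaev identity and compactness}

We use the Pohozaev identity in the symmetrized form introduced by Senba and Suzuki \cite{SS}.

\begin{lemma}\label{Poh}
Let $V\in C^1(\R^2)$, let $v$ solve \eqref{scalar} and put $\rho=\rho[m,V,v]$. Let $\xi$ be a smooth, globally Lipschitz vector field such that $\xi\cdot\nabla\log P$ is bounded and $\xi\cdot\nabla V$ is bounded below. Then
\begin{equation}\label{ward}
\int\big(\dv\xi+\xi\cdot\nabla\log P-\xi\cdot\nabla V\big)\rho=\frac1{4\pi}\iint K_\xi(x,y)\rho(x)\rho(y)\,dx\,dy,
\end{equation}
where
$$K_\xi(x,y)=\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}.$$
\end{lemma}

\begin{proof}
We have $\rho\in C^1$ and $\nabla\rho=\rho\,\nabla(\log P-V+\Gamma\rho)$. If $\xi$ has compact support, we integrate $\dv(\rho\xi)$ and symmetrize in $x,y$ the term containing $\nabla\Gamma\rho$.

Now fix a smooth, radial, nonincreasing function $\eta$ with $\eta=1$ on $B_1$ and $\eta=0$ outside $B_2$. For general $\xi$ we apply the identity to the fields $\eta(x/R)\xi$, whose Lipschitz constants are uniformly bounded, and let $R\to\infty$. We use monotone convergence in the term with $V$ and dominated convergence in the others.
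\end{proof}

We consider families $\mathcal V$ of potentials which are bounded in $C^1_{loc}(\R^2)$ and satisfy one of the following conditions, for some $\ell>0$.
\begin{enumerate}
\item[(A)] $\ell+\frac m{4\pi}>2N+2$, and there is $R_0$ such that $x\cdot\nabla V\ge\ell$ for all $|x|\ge R_0$ and all $V\in\mathcal V$.
\item[(B)] $\ell+\frac m{2\pi}>2N+2$, the functions $V-\ell\log\jp x$ are uniformly bounded, and $x\cdot\nabla V\to\ell$ as $|x|\to\infty$, uniformly in $V\in\mathcal V$.
\end{enumerate}
In both cases the weights $h$ satisfy \eqref{decay} uniformly. For $q\in\R^2$ we put $n(q)=n_j$ if $q=p_j$, and $n(q)=0$ if $q$ is not a vortex.

At finite points, the next result is the known quantization of \cite{BM,LS,BT}. We give a proof which covers the point at infinity as well.

\begin{proposition}\label{blowup}
Let $\mathcal V$ satisfy {\rm(A)} or {\rm(B)}. Let $m_n\to m$, $V_n\in\mathcal V$, $\rho_n=\rho[m_n,V_n,v_n]$ and $v_n=G\rho_n$, and assume that $\|v_n\|_X\to\infty$. Then, along a subsequence,
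$$\rho_n\rightharpoonup\sum_{q\in Z}\tau_q\delta_q$$
for a finite nonempty set $Z\subset\Sp$, and $\tau_q=8\pi(1+n(q))$ for $q\in Z\cap\R^2$. Under {\rm(A)}, $\infty\notin Z$. Under {\rm(B)}, if $\infty\in Z$ then
$$\tau_\infty=2m+4\pi\ell-8\pi(N+1).$$
\end{proposition}

\begin{proof}
Let $h_n$ be the weight corresponding to $m_n$ and $V_n$, and put $I_n=\int h_ne^{v_n}$. Since $v_n\ge0$ and the $V_n$ are locally bounded, $I_n\ge c$. Hence $\rho_n\le C\jp x^{-2-\delta}e^{v_n}$. Along a subsequence, $\rho_n\rightharpoonup\lambda$ on $\Sp$. Let $Z$ be the set of atoms of $\lambda$. By Lemma \ref{BMlemma}, $v_n$ is locally bounded on $\Sp\setminus Z$. In particular $Z$ is nonempty.

Let $q\in Z\cap\R^2$ and $\tau=\lambda(\{q\})$. We use \eqref{ward} with $\xi=\eta((x-q)/\varepsilon)(x-q)$, and let first $n\to\infty$ and then $\varepsilon\to0$. The kernels $K_\xi$, and the factor multiplying $\rho_n$ on the left of \eqref{ward}, are uniformly bounded. So the annulus $\varepsilon^2\le|x-q|\le2\varepsilon$, whose $\lambda$-measure tends to $0$, does not contribute. On $B_{\varepsilon^2}(q)$ the factor on the left equals $2+2n(q)+O(\varepsilon)$. The kernel is $1$ if both points lie in $B_{\varepsilon^2}(q)$. It is $O(\varepsilon)$ if one lies there and the other outside $B_{2\varepsilon}(q)$, and it is $0$ if both lie outside $B_{2\varepsilon}(q)$. We obtain
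$$2(1+n(q))\tau=\frac{\tau^2}{4\pi},$$
that is, $\tau=8\pi(1+n(q))$. It follows that $Z$ is finite.

Now let $\tau=\lambda(\{\infty\})$. We take $\xi=(1-\eta(x/R))x$, and let first $n\to\infty$ and then $R\to\infty$. The $\lambda$-measure of the annulus $R\le|x|\le R^2$ tends to $0$. For $|x|>R^2$ we have $\dv\xi+\xi\cdot\nabla\log P=2N+2+O(1/R)$. The kernel is $1$ if both points lie outside $B_{R^2}$. It is $1+O(1/R)$ if one lies there and the other in $B_R$, and it is $0$ if both lie in $B_R$. Hence the right-hand side of \eqref{ward} tends to $\tau(2m-\tau)/4\pi$. Under (A) we have $\xi\cdot\nabla V_n\ge\ell(1-\eta(x/R))$, and we get
$$
(2N+2-\ell)\tau\ge\frac{\tau(2m-\tau)}{4\pi}\ge\frac{m\tau}{4\pi}.
$$
This forces $\tau=0$. Under (B) the first inequality is an equality, so either $\tau=0$ or $\tau=2m+4\pi\ell-8\pi(N+1)$.

It remains to show that $\lambda$ vanishes outside $Z$. Along a subsequence, $v_n\to G\lambda$ in $L^1(\omega)$ and almost everywhere. For each $q\in Z$ we have $e^{G\lambda}\ge d(\cdot,q)^{-\tau_q/2\pi}$. If $q$ is finite, this gives
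$$\liminf_nh_ne^{v_n}\ge c|x-q|^{-4-2n(q)}\qquad\text{near }q.$$
If $q=\infty$, then (B) holds and
$$\liminf_nh_ne^{v_n}\ge c|x|^{\ell+m/2\pi-2N-4}\qquad\text{for large }|x|,$$
where the exponent is larger than $-2$. In both cases Fatou's lemma shows that $I_n\to\infty$. Since $v_n$ is locally bounded outside $Z$, the mass of $\rho_n=m_nh_ne^{v_n}/I_n$ on any compact subset of $\Sp\setminus Z$ tends to $0$.
\end{proof}

\begin{corollary}\label{compact}
Fix $m>0$, and put $\mu=m/8\pi$ and $\nu=\mu+\ell/2$. Assume that $\mu\notin\N$, and that either {\rm(A)} holds, or {\rm(B)} holds and $\nu\notin\{1,\dots,N+1\}$. Then the solutions of \eqref{scalar} with $V\in\mathcal V$ form a bounded subset of $X$.
\end{corollary}

\begin{proof}
Otherwise $m=\sum_{q\in Z}\tau_q$ by Proposition \ref{blowup}. If $\infty\notin Z$, then $\mu\in\N$. If $\infty\in Z$, then $(m-\tau_\infty)/8\pi=N+1-\nu$ is a nonnegative integer. Both cases have been excluded.
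\end{proof}

\section{Proof of Theorems \ref{main} and \ref{vacuum}}\label{s3}

We start with the decoupled problem \eqref{scalar}, in which the potential $V$ is given. Under the assumptions of Corollary \ref{compact} we denote by $\deg(m,V)$ the Leray--Schauder degree of $v\mapsto v-G\rho[m,V,v]$ on a large ball of $X$. We need the following case of the degree formula of Chen and Lin.

\begin{theorem}[\cite{CL}]\label{ChenLin}
Let $q_1,\dots,q_l\in\Sp$ be distinct, let $\alpha_1,\dots,\alpha_l>-1$, and put $H=\prod_id(\cdot,q_i)^{2\alpha_i}$. Let $m>0$, and assume that $m/8\pi$ is not of the form $j+\sum_{i\in J}(1+\alpha_i)$ with $j\ge0$ an integer and $J\subset\{1,\dots,l\}$. Then the Leray--Schauder degree of the equation
$$
-\Delta_{\Sp}v=m\Big(\frac{He^v}{\int_{\Sp}He^v\,d\omega}-1\Big),\qquad\int_{\Sp}v\,d\omega=0,
$$
on the round sphere of unit area is the sum of the coefficients of the powers $t^b$, $b<m/8\pi$, in the expansion of
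$$(1-t)^{2-l}\prod_{i=1}^l(1-t^{1+\alpha_i}).$$
\end{theorem}

\begin{proposition}\label{degree}
Under the assumptions of Corollary \ref{compact}, $\deg(m,V)=c_{[\mu]}$ in case {\rm(A)}, and $\deg(m,V)=c_{[\mu]}-c_{[\nu]}$ in case {\rm(B)}.
\end{proposition}

\begin{proof}
Assume (B). The potentials $(1-t)V+t\ell\log\jp x$, $t\in[0,1]$, form a family satisfying (B). By Corollary \ref{compact} and homotopy invariance we may suppose that $V=\ell\log\jp x$. Then $h\,dx$ is a constant multiple of $H\,d\omega$, where
$$
H=d(\cdot,\infty)^{2\alpha}\prod_{j=1}^rd(\cdot,p_j)^{2n_j},\qquad1+\alpha=\mu+\nu-N-1>0 .
$$
The map $v\mapsto G\rho[m,V,v]$ does not change when a constant is added to $v$, and all its values have the same mean. So $\deg(m,V)$ is the degree in Theorem \ref{ChenLin}, whose hypothesis holds by our assumptions on $\mu$ and $\nu$. The generating function is
$$
(1-t)\,(1-t^{1+\alpha})\sum_kc_kt^k .
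$$
The sum of the coefficients of $(1-t)\sum_kc_kt^k$ up to order $j$ is $c_j$. Since $\mu-(1+\alpha)=N+1-\nu$, we obtain
$$\deg(m,V)=c_{[\mu]}-c_{[N+1-\nu]}.$$
If $\nu<N+1$, then $\nu$ is not an integer and $c_{[N+1-\nu]}=c_{N-[\nu]}=c_{[\nu]}$. If $\nu>N+1$, both $c_{[N+1-\nu]}$ and $c_{[\nu]}$ vanish.

Now assume (A), and take $L>\max\{\ell,2N+2\}$. The potentials $(1-t)V+tL\log\jp x$ form a family satisfying (A). The potential $L\log\jp x$ satisfies (B) with $L$ in place of $\ell$, and the corresponding value of $\nu$ exceeds $N+1$. So the degree is $c_{[\mu]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that the fixed points of $F_t$ are bounded in $X^2$, uniformly in $t\in[0,1]$. Let $(v,z)$ be one of them, and write $\sigma=\sigma[z]$, $V=V[z]$. By \eqref{G} we have $z\ge0$ and $\int_{\Sp}z\,d\omega\le M/4\pi$. Jensen's inequality on $B_1$ then gives $\int ke^{-z}\ge c$, and therefore
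\begin{equation}\label{sigma}
\sigma\le Ck .
\end{equation}
This estimate uses no information on $\rho$ other than its mass. It shows that $\nabla V$ and $V-\frac{m_2}{2\pi}\log\jp x=-G\sigma$ are uniformly bounded. Moreover,
$$
\Big|x\cdot\nabla V(x)-\frac{m_2}{2\pi}\Big|\le\frac1{2\pi}\int\frac{|y|\,\sigma(y)}{|x-y|}\,dy\le C\int\frac{|y|\,k(y)}{|x-y|}\,dy\to0
$$
as $|x|\to\infty$. By \eqref{flux}, these potentials form a family satisfying (B), with $m=m_1$ and $\ell=m_2/2\pi$. The numbers $\mu,\nu$ of Corollary \ref{compact} are those of the theorem, so $v$ is bounded. Then $\rho$ satisfies \eqref{decay} uniformly. Together with \eqref{sigma}, this bounds $z$ and proves the claim.

Hence $I-F_1$ and $I-F_0$ have the same degree on a large ball of $X^2$. The map $F_0$ takes its values in $X\times\{0\}$. By the reduction property of the degree and Proposition \ref{degree},
$$
\deg(I-F_1)=\deg(m_1,V[0])=c_{[\mu]}-c_{[\nu]} .
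$$
If this number is not zero, $F_1$ has a fixed point, and we conclude by Lemma \ref{equiv}. Finally, \eqref{range} implies \eqref{flux} and means that $\mu<N+1<\nu$. In that case $c_{[\mu]}>0=c_{[\nu]}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Necessity is part of Lemma \ref{equiv}. If $\Phi>4\pi(N+1)$, take $0<m_1<\min\{4\pi,\,2\Phi-8\pi(N+1)\}$ and $m_2=\Phi-m_1$. Then \eqref{range} holds and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vacuum}]
Let $(v,z)$ be a fixed point of $\widetilde F_t$, and put $s=s[\rho]$. Since $0\le s\le1$ and $\int s=m/2\kappa$, we have $|\nabla\Gamma s|\le C$, and so $|\nabla z|\le C$. By \eqref{G}, $z\ge0$ and $\int_{\Sp}z\,d\omega\le C$. It follows that the potentials $\widetilde V[z]$ are bounded in $C^1_{loc}$, and that
$$
x\cdot\nabla\widetilde V[z]\ge c|x|^2-C|x| .
$$
Thus they satisfy (A), with $\ell$ as large as we wish. By Corollary \ref{compact}, $v$ is bounded. Using again that $z$ is nonnegative and locally bounded, we get $\rho\le Ae^{-2|x|}$ with a uniform $A$. Then $s\le Ce^{-a|x|}$ by Lemma \ref{screen}, and $z$ is bounded in $X$.

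As in the previous proof, we deduce that
$$
\deg(I-\widetilde F_1)=\deg(m,\widetilde V[0])=c_{[m/8\pi]}>0 .
$$
So $\widetilde F_1$ has a fixed point, which gives the required solution.
\end{proof}

\section{A sharpness result}\label{s4}

Throughout this section $P=|x|^{2N}$ and $Q=|x|^2/4$. Taking $\xi=x$ in Lemma \ref{Poh} we obtain
\begin{equation}\label{virial}
\frac m{4\pi}\big(8\pi(N+1)-m\big)=\int(x\cdot\nabla V)\,\rho .
\end{equation}
To find the sign of the right-hand side without assuming symmetry we use the following estimate. Its proof is based on the rearrangement method of Talenti \cite{Tal}.

\begin{lemma}\label{moment}
Let $(u,w)$ solve \eqref{EW}, \eqref{vac}, and put $s=1-e^w$ and $S=\int s$. Then
$$\kappa\int|x|^2s>\frac{\kappa S^2}{2\pi}+4S .$$
\end{lemma}

\begin{proof}
Lemma \ref{screen} applies to $\rho=e^u$, so $\int\rho=2\kappa S$. The function $f=-w$ decays exponentially and solves $-\Delta f=\frac12\rho-\kappa s$. It is positive by the strong maximum principle. It is also real analytic, so its level sets have measure zero.

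Let $a(\tau)=|\{f>\tau\}|$. Let $s^*$ be the decreasing rearrangement of $s$ on $(0,\infty)$, and put $\Sigma(a)=\int_0^as^*$. For almost every $\tau\in(0,\max f)$,
$$
\int_{\{f=\tau\}}|\nabla f|=\int_{\{f>\tau\}}\big(\tfrac12\rho-\kappa s\big)<\kappa\big(S-\Sigma(a(\tau))\big).
$$
By the isoperimetric inequality and the coarea formula,
$$
4\pi a(\tau)<-\kappa\,a'(\tau)\big(S-\Sigma(a(\tau))\big).
$$
We multiply by $e^{-\tau}=1-s^*(a(\tau))$ and integrate in $\tau$. Since $\int_0^\infty e^{-\tau}a(\tau)\,d\tau=S$, we get
$$
4\pi S<\kappa\int_0^\infty(S-\Sigma)(1-s^*)\,da=\kappa\Big(\int_0^\infty a\,s^*(a)\,da-\frac{S^2}2\Big).
$$
Finally, $\int_0^\infty a\,s^*\,da\le\pi\int|x|^2s$ by the Hardy--Littlewood inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first prove necessity in (i). Let $\rho=e^u$, and let $s$ and $S$ be as in Lemma \ref{moment}. Put $V=Q+\Gamma s$. The function $u-\log P+V-\Gamma\rho$ is harmonic and has logarithmic growth, so it is constant. Hence $G\rho$ solves \eqref{scalar}, and \eqref{virial} holds.

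We compute its right-hand side using $\rho=2\kappa s+2\Delta w$. All the integrations by parts are justified by exponential decay. First,
$$
\int(x\cdot\nabla Q)\rho=\frac12\int|x|^2\rho=\kappa\int|x|^2s+4\int w .
$$
Next, symmetrization gives $\int s\,x\cdot\nabla\Gamma s=-S^2/4\pi$. Lastly, since $\Delta(x\cdot\nabla\Gamma s)=-\dv(xs)$ and $s\nabla w=\nabla(w+s)$,
$$
\int\Delta w\;x\cdot\nabla\Gamma s=\int s\,x\cdot\nabla w=-2\int w-2S .
$$
Adding these contributions, we find
$$
\int(x\cdot\nabla V)\rho=\kappa\int|x|^2s-\frac{\kappa S^2}{2\pi}-4S .
$$
This is positive by Lemma \ref{moment}, so $m<8\pi(N+1)$.

For necessity in (ii), Lemma \ref{equiv} shows that \eqref{virial} holds with $m=m_1$ and $V=-\Gamma e^w$. Since $w$ is radial,
$$
x\cdot\nabla V(x)=\frac1{2\pi}\int_{B_{|x|}}e^w\in\Big(0,\frac{m_2}{2\pi}\Big)\qquad\text{for }x\ne0 .
$$
Thus $0<8\pi(N+1)-m_1<2m_2$, which is \eqref{range}.

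To prove existence we work in the subspace $X_{rad}\subset X$ of radial functions, which is preserved by all our maps. Consider a family of radial potentials satisfying (A), and masses $m_n\to m<8\pi(N+1)$. For radial solutions the set $Z$ of Proposition \ref{blowup} is finite, invariant under rotations and contained in $\R^2$. So $Z=\{0\}$ and $m=8\pi(N+1)$, a contradiction. Hence radial solutions are bounded, with no condition of non-resonance.

Let $V$ be a radial potential satisfying (A), with $m<8\pi(N+1)$. As in Proposition \ref{degree}, we deform $V$ into $L\log\jp x$ with $L>\max\{\ell,2N+2\}$. This potential satisfies (A) for all masses in $[0,m]$, so we can then decrease the mass to $0$, where the map in \eqref{scalar} vanishes identically. Therefore the degree of \eqref{scalar} in $X_{rad}$ equals $1$.

We now repeat the proofs of Section \ref{s3} in $X_{rad}^2$. The potentials in the proof of Theorem \ref{vacuum} satisfy (A). Those in the proof of Theorem \ref{main} satisfy (A) with $\ell$ slightly smaller than $m_2/2\pi$, by the second inequality in \eqref{range}. So the radial fixed points of $\widetilde F_t$ and of $F_t$ are bounded, and in both cases the degree is $1$. This gives the required solutions.
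\end{proof}

\end{document}
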